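\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\intercal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

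\title{Spherical two-distance sets and centroids of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For fixed $-1\le\beta<0\le\alpha<1$, Jiang, Tidor, Yao, Zhang and Zhao found the asymptotic size of the largest set of unit vectors in $\R^d$ with inner products $\alpha$ and $\beta$, provided that $\alpha+2\beta<0$ or $(1-\alpha)/(\alpha-\beta)\in\{1,\sqrt2,\sqrt3\}$. We give a short, self-contained proof of their theorem, with the same error terms. The main step is to subtract from each vector the centroid of a large regular simplex inside the set. This one step replaces both the structure theorem and the forbidden subgraph lemma of the original proof. It also lets a direct count of closed walks replace the theorem on sublinear eigenvalue multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{spherical $\set{\alpha,\beta}$-code} is a set of unit vectors in which any two have inner product $\alpha$ or $\beta$. Such sets are also known as spherical two-distance sets. When $\alpha$ and $\beta$ may vary with the dimension $d$, the largest ones have quadratic size. Delsarte, Goethals and Seidel~\cite{DGS77} gave the upper bound $d(d+3)/2$, and Glazyrin and Yu~\cite{GY18} found the exact maximum for most $d$.

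Here the angles are fixed. Throughout, $-1\le\beta<0\le\alpha<1$, and $N_{\alpha,\beta}(d)$ is the largest size of a spherical $\set{\alpha,\beta}$-code in $\R^d$. Bukh~\cite{B16} showed that it grows linearly in $d$. The case $\beta=-\alpha$ is the equiangular lines problem of Lemmens and Seidel~\cite{LS73}. After advances by Balla, Dr\"axler, Keevash and Sudakov~\cite{BDKS18} and by Jiang and Polyanskii~\cite{JP20}, that case was settled by Jiang, Tidor, Yao, Zhang and Zhao~\cite{JTYZZ21}, who went on to treat general $\alpha$ and $\beta$ in~\cite{JTYZZ23}. Their results involve the parameters
\begin{equation}\label{eq:parameters}
  \lambda=\frac{1-\alpha}{\alpha-\beta}
  \qquad\text{and}\qquad
  p=\floor*{-\frac{\alpha}{\beta}}+1,
\end{equation}
together with the following notions.

\begin{definition}
  A \emph{signed graph} $G^\pm$ is a graph with a sign on each edge. Its adjacency matrix has entries $+1$, $-1$ and $0$ at positive edges, negative edges and non-edges. We write $\abs{G^\pm}$ for its number of vertices, $\lambda_1(G^\pm)$ for the largest eigenvalue of this matrix, and $\mult(\lambda,G^\pm)$ for the multiplicity of $\lambda$ as an eigenvalue. An ordinary graph is regarded as all-positive.

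  A vertex coloring is \emph{valid} if the positive edges are exactly the monochromatic edges. We write $\chi(G^\pm)\le p$ if there is a valid coloring with at most $p$ colors.
\end{definition}

\begin{definition}
  For $\lambda>0$, let $k(\lambda)$ be the least order of an ordinary graph with largest eigenvalue $\lambda$. For $p\in\N$, let $k_p(\lambda)$ be the infimum of $\abs{G^\pm}/\mult(\lambda,G^\pm)$ over signed graphs with $\chi(G^\pm)\le p$ and $\lambda_1(G^\pm)=\lambda$. Either quantity is $\infty$ if there is no such graph. If some signed graph attains the infimum, then $k_p(\lambda)$ is called \emph{achievable}.
\end{definition}

It is conjectured in~\cite{JTYZZ23} that $N_{\alpha,\beta}(d)/d$ tends to $k_p(\lambda)/(k_p(\lambda)-1)$, read as $1$ when $k_p(\lambda)=\infty$. The main theorem of that paper confirms this in the following cases.

\begin{theorem}[Jiang, Tidor, Yao, Zhang and Zhao~\cite{JTYZZ23}]\label{thm:main}
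  Let $-1\le\beta<0\le\alpha<1$, and define $\lambda$ and $p$ by~\eqref{eq:parameters}.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{main:a} For $p\le2$,
    \[
      N_{\alpha,\beta}(d)=
      \begin{cases}
        \dfrac{k(\lambda)d}{k(\lambda)-1}+O_{\alpha,\beta}(1) & \text{if } k(\lambda)<\infty,\\[2ex]
        d+o(d) & \text{if } k(\lambda)=\infty.
      \end{cases}
    \]
    \item\label{main:b} For $\lambda=1$ and $p\ge2$, we have $k_p(1)=p/(p-1)$ and $N_{\alpha,\beta}(d)=pd+O_{\alpha,\beta}(1)$.
    \item\label{main:c} For $\lambda=\sqrt3$ and $p=3$, we have $k_3(\sqrt3)=7/3$ and $N_{\alpha,\beta}(d)=7d/4+O_{\alpha,\beta}(1)$.
    \item\label{main:d} For $\lambda\in\set{\sqrt2,\sqrt3}$ and $p\ge\lambda^2+1$, we have $k_p(\lambda)=2$ and $N_{\alpha,\beta}(d)=2d+O_{\alpha,\beta}(1)$.
  \end{enumerate}
  In addition, $k_p(1)$, $k_p(\sqrt2)$ and $k_p(\sqrt3)$ are achievable for all $p\in\N$.
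\end{theorem}

Jiang and Polyanskii~\cite{JP21} later proved the conjecture for all $\lambda$ below a constant $\lambda^*\approx2.0198$, building on the reduction to signed graphs in~\cite{JTYZZ23}. Lepsveridze, Saatashvili and Zhao~\cite{LSZ23} extended the structure theory to codes with many obtuse angles.

Our aim is a simpler proof of Theorem~\ref{thm:main}. The original proof first shows, through a six-part lemma with a separate test vector for each part, that the graph of obtuse angles is nearly complete multipartite. A further lemma excludes small signed subgraphs. Parts \ref{main:a} and \ref{main:b} then invoke the theorem of~\cite{JTYZZ21} that connected graphs of bounded degree have sublinear $j$-th eigenvalue multiplicity. We use none of these results, and work instead with a single local condition.

\begin{definition}
  A signed graph is \emph{$(\lambda,L)$-bounded} if each of its induced subgraphs on at most $L$ vertices has largest eigenvalue at most $\lambda$.
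\end{definition}

\begin{theorem}\label{thm:local}
  For all $\alpha,\beta$ as above and all $L\in\N$, there is a constant $C$ with the following property. If $\R^d$ contains a spherical $\set{\alpha,\beta}$-code of size $N$, then there is a $(\lambda,L)$-bounded signed graph $G^\pm$ with
  \[
    \chi(G^\pm)\le p,\qquad \abs{G^\pm}\ge N-C,\qquad \abs{G^\pm}-\mult(\lambda,G^\pm)\le d+p.
  \]
\end{theorem}

The proof is geometric. We find at most $p$ large regular simplices in the code such that almost every vector is associated with exactly one of their centroids. After each vector has its centroid subtracted, the Gram matrix is, up to scaling and a small entrywise error, $\lambda I-A$ for the adjacency matrix $A$ of a signed graph. The local condition then follows because Gram matrices are positive semidefinite.

It remains to bound $\mult(\lambda,G^\pm)$ under the local condition.
\begin{itemize}
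  \item For \ref{main:a}, we compare two traces. The idea of deleting a net, and the entrywise inequality~\eqref{eq:net}, are from~\cite{JTYZZ21}. The local condition makes the rest of the argument immediate.
  \item For \ref{main:b}, it suffices to pick an independent set greedily.
  \item For \ref{main:d}, we use algebraic conjugates, as in~\cite{JTYZZ23}.
  \item For \ref{main:c}, we shorten the argument of~\cite{JTYZZ23}, keeping its claw lemma, its third moment inequality and its use of distance layers. We only need to show that a connected graph with a claw has at most eight vertices, and a row sum then replaces the identification of the signed cube.
\end{itemize}
The only outside tools are Ramsey's theorem, the Perron--Frobenius theorem and basic linear algebra.

\begin{remark}
  Several other ingredients have precedents. The lower bound and the extremal examples are those of~\cite{JTYZZ23}. Finding a large simplex by Ramsey's theorem and using it as a reference is central to~\cite{BDKS18}, and it is used in~\cite{JP20} to exclude finitely many subgraphs. For equiangular lines, a version of the dichotomy in Lemma~\ref{lem:simplex}\ref{simplex:b} appears in Zhao's survey~\cite{Z24}. The matrix $B_\varphi$ below is a template in the sense of~\cite{LSZ23}. Theorem~\ref{thm:local} itself can be extracted from~\cite{JTYZZ23}. Our contribution is its direct proof, and the observation that it suffices for all of Theorem~\ref{thm:main}.
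\end{remark}

Section~\ref{sec:gram} sets up notation and gives the lower bound, and Section~\ref{sec:centroid} proves Theorem~\ref{thm:local}. Parts \ref{main:a} and \ref{main:b} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:walks}, part \ref{main:d} in Section~\ref{sec:conjugate}, and part \ref{main:c} in Section~\ref{sec:moment}.

\section{Gram matrices and signed graphs}\label{sec:gram}

Put $\mu=\alpha/(\alpha-\beta)$, so that $0\le\mu<1$ and $p=\floor{1/(1-\mu)}$. From now on we scale every code by $(\alpha-\beta)^{-1/2}$. A code is then a set of vectors with
\begin{equation}\label{eq:code}
  \ip{v,v}=\lambda+\mu
  \qquad\text{and}\qquad
  \ip{u,v}\in\set{\mu,\mu-1}\quad\text{for } u\ne v.
\end{equation}

For a coloring $\varphi\colon V\to\set{1,\dots,p}$, let $B_\varphi$ be the $V\times V$ matrix whose $(u,v)$ entry is $\mu$ if $\varphi(u)=\varphi(v)$, and $\mu-1$ otherwise. Write $J_p$ for the $p\times p$ all-ones matrix. Then $B_\varphi$ arises by repeating rows and columns of $I-(1-\mu)J_p$, whose eigenvalues lie in $\set{1,\,1-p(1-\mu)}$ and so are nonnegative. Hence $B_\varphi$ is positive semidefinite and has rank at most $p$.

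Suppose that two symmetric $V\times V$ matrices $M$ and $A$ are related by
\begin{equation}\label{eq:split}
  M=(\lambda I-A)+B_\varphi.
\end{equation}
Comparing entries shows that $M$ has the entries prescribed in~\eqref{eq:code} if and only if $A$ is the adjacency matrix of a signed graph for which $\varphi$ is valid.

\begin{proposition}\label{prop:lower}
  We always have $N_{\alpha,\beta}(d)\ge d$. If $\chi(H^\pm)\le p$, $\lambda_1(H^\pm)=\lambda$ and $\kappa=\abs{H^\pm}/\mult(\lambda,H^\pm)$, then $N_{\alpha,\beta}(d)\ge\kappa d/(\kappa-1)-O_{p,H^\pm}(1)$.
\end{proposition}

\begin{proof}
  The $d\times d$ matrix $\lambda I+\mu J_d$ is the Gram matrix of a code in $\R^d$, which proves the first claim. For the second, let $n=\abs{H^\pm}$ and $m=\mult(\lambda,H^\pm)$. Note that $m<n$, as the eigenvalues sum to zero. For $d\ge p$, take $\ell=\floor{(d-p)/(n-m)}$ disjoint copies of $H^\pm$, with adjacency matrix $A$ and a valid coloring $\varphi$. The matrix $M$ in~\eqref{eq:split} is positive semidefinite and has rank at most $\ell(n-m)+p\le d$. It is therefore the Gram matrix of a code of size $\ell n$ in $\R^d$.
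\end{proof}

We will also need two facts about pairs of colors.

\begin{lemma}\label{lem:two}
  Let $G^\pm$ be a signed graph with a valid coloring, and let $U$ be a union of at most two color classes.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{two:a} Every subset of $U$ induces a signed graph with the same spectrum as its underlying graph.
    \item\label{two:b} If $G^\pm$ is $(\lambda,L)$-bounded with $L\ge\lambda^2+2$, then each vertex of $U$ has at most $\lambda^2$ neighbors in $U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \ref{two:a}, negate the rows and columns of one color. For \ref{two:b}, a vertex together with $s=\floor{\lambda^2}+1$ neighbors in $U$ would induce a graph containing the star $K_{1,s}$. By \ref{two:a}, its largest eigenvalue would be at least $\sqrt s>\lambda$.
\end{proof}

\section{Centroid argument}\label{sec:centroid}

Fix $L$. Since $p+1>1/(1-\mu)$, and since there are only finitely many signed graphs on at most $L$ vertices, we can choose $\delta\in(0,1/8)$ such that
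\begin{enumerate}[label=(\roman*)]
  \item\label{delta:i} $\delta<1-\mu-1/(p+1)$, and
  \item\label{delta:ii} no signed graph on at most $L$ vertices has its largest eigenvalue in $(\lambda,\lambda+3L\delta]$.
\end{enumerate}
Write $x\approx y$ if $\abs{x-y}\le\delta$. Fix an integer $K\ge2\lambda(\lambda+1)/\delta$. By a \emph{simplex} in a code we mean $K$ of its vectors with all pairwise inner products equal to $\mu$.

\begin{lemma}\label{lem:simplex}
  There is $R=R(\lambda,\mu,K)$ such that the following hold for every code $S$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{simplex:a} Any $R$ vectors of $S$ include a simplex.
    \item\label{simplex:b} If $c$ is the centroid of a simplex in $S$, then $\ip{c,c}\approx\mu$, and every $v\in S$ satisfies $\ip{v,c}\approx\mu$ or $\ip{v,c}\approx\mu-1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $s$ vectors of $S$ have pairwise inner products $\mu-1$, then their sum has squared length $s(\lambda+1-s(1-\mu))$. Thus $s\le(\lambda+1)/(1-\mu)$, and \ref{simplex:a} follows from Ramsey's theorem.

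  For \ref{simplex:b}, let $X$ be the simplex, and let $c_Y$ denote the centroid of a nonempty $Y\subseteq X$. For $y\in Y$ we have $\ip{y,c_Y}=\ip{c_Y,c_Y}=\mu+\lambda/\abs{Y}$. Taking $Y=X$ handles $\ip{c,c}$ and all $v\in X$. For $v\notin X$, split $X$ into the set $Y$ where $\ip{v,\cdot}=\mu$ and the set $Z$ where $\ip{v,\cdot}=\mu-1$. Then
  \[
    \ip{v,c}=\mu-\abs{Z}/K=\mu-1+\abs{Y}/K,
  \]
  so it suffices to show that $\min\set{\abs{Y},\abs{Z}}\le\delta K$. If both sets are nonempty, then $\ip{c_Y,c_Z}=\mu$, and the Cauchy--Schwarz inequality gives
  \[
    1=\ip{v,c_Y-c_Z}^2\le(\lambda+\mu)\left(\frac{\lambda}{\abs{Y}}+\frac{\lambda}{\abs{Z}}\right)\le\frac{\delta K}{\min\set{\abs{Y},\abs{Z}}}. \qedhere
  \]
\end{proof}

We say that $v$ is \emph{near} $c$ if $\ip{v,c}\approx\mu$, and \emph{far} from $c$ if $\ip{v,c}\approx\mu-1$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
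  Let $S\subset\R^d$ be a code of size $N$. Choose simplices $X_1,X_2,\dots$ in $S$, with centroids $c_1,c_2,\dots$, for as long as possible subject to the rule that every vector of $X_j$ is far from each of $c_1,\dots,c_{j-1}$. Averaging over $X_j$ gives $\ip{c_i,c_j}\approx\mu-1$ for $i<j$. The process stops after $t\le p$ steps, since otherwise \ref{delta:i} would give
  \[
    \norm{c_1+\dots+c_{p+1}}^2\le(p+1)\bigl(\mu+p(\mu-1)\bigr)+(p+1)^2\delta<0.
  \]

  Because the process has stopped, Lemma~\ref{lem:simplex}\ref{simplex:a} shows that fewer than $R$ vectors are far from all of $c_1,\dots,c_t$. Also, for $i\ne j$, fewer than $R$ vectors are near both $c_i$ and $c_j$. Otherwise they would include a simplex, whose centroid $c$ would satisfy $\ip{c,c_i}\approx\mu$ and $\ip{c,c_j}\approx\mu$, and so
  \[
    \norm{2c-c_i-c_j}^2\le6\mu-8\mu+2(\mu-1)+16\delta=16\delta-2<0.
  \]
  Discard the vectors of these two kinds, of which there are at most $C=\bigl(1+\binom p2\bigr)R$. Let $V$ be the set that remains. Each $v\in V$ is near exactly one centroid $c_{\varphi(v)}$ and far from the others.

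  Let $M$ be the Gram matrix of $V$. Together with the coloring $\varphi$, it determines through~\eqref{eq:split} a signed graph $G^\pm$ on $V$ with adjacency matrix $A$ and $\chi(G^\pm)\le p$. We have
  \[
    \abs{G^\pm}-\mult(\lambda,G^\pm)=\rank(\lambda I-A)\le\rank M+\rank B_\varphi\le d+p.
  \]

  Finally we subtract the centroids. For all $u,v\in V$, including $u=v$, each of $\ip{u,c_{\varphi(v)}}$, $\ip{c_{\varphi(u)},v}$ and $\ip{c_{\varphi(u)},c_{\varphi(v)}}$ is within $\delta$ of $(B_\varphi)_{uv}$. Since $\lambda I-A=M-B_\varphi$, it follows that
  \[
    \abs*{\ip{u-c_{\varphi(u)},\,v-c_{\varphi(v)}}-(\lambda I-A)_{uv}}\le3\delta.
  \]
  Thus $\lambda I-A$ is entrywise within $3\delta$ of a positive semidefinite matrix, and its principal submatrices of order at most $L$ have no eigenvalue below $-3L\delta$. Every induced subgraph of $G^\pm$ on at most $L$ vertices therefore has largest eigenvalue at most $\lambda+3L\delta$, and hence at most $\lambda$ by \ref{delta:ii}.
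\end{proof}

Each part of Theorem~\ref{thm:main} will follow from the next statement.

\begin{corollary}\label{cor:reduction}
  Let $\lambda>0$, $p\in\N$ and $\kappa>1$. Suppose that, for some $L$, every connected $(\lambda,L)$-bounded signed graph with $\chi(G^\pm)\le p$ satisfies
  \begin{equation}\label{eq:goal}
    \mult(\lambda,G^\pm)\le\abs{G^\pm}/\kappa.
  \end{equation}
  Then, for all $\alpha,\beta$ with these parameters $\lambda$ and $p$,
  \begin{equation}\label{eq:upper}
    N_{\alpha,\beta}(d)\le\frac{\kappa d}{\kappa-1}+O_{\alpha,\beta,\kappa}(1).
  \end{equation}
  If, moreover, some $H^\pm$ with $\chi(H^\pm)\le p$ and $\lambda_1(H^\pm)=\lambda$ gives equality in~\eqref{eq:goal}, then $k_p(\lambda)=\kappa$ is achievable and~\eqref{eq:upper} is an equality.
\end{corollary}

\begin{proof}
  Summing over components extends~\eqref{eq:goal} to disconnected graphs. The graph in Theorem~\ref{thm:local} thus satisfies $(1-1/\kappa)\abs{G^\pm}\le d+p$, which gives~\eqref{eq:upper}. Every signed graph with largest eigenvalue $\lambda$ is $(\lambda,L)$-bounded, so $k_p(\lambda)\ge\kappa$. Given $H^\pm$, this bound is attained, and Proposition~\ref{prop:lower} matches~\eqref{eq:upper}.
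\end{proof}

\section{Closed walk and independent set arguments}\label{sec:walks}

\begin{lemma}\label{lem:walks}
  For all $\lambda,\eps>0$ there is $L$ such that every connected $(\lambda,L)$-bounded ordinary graph $G$ on $n>L$ vertices has $\mult(\lambda,G)\le\eps n$.
\end{lemma}

\begin{proof}
  Choose positive integers $r$, $s$ and $L$, in this order, with
  \[
    r\ge2/\eps,\qquad(1+\lambda^{-4r})^s\ge2/\eps,\qquad L\ge\max\set{r,\ \lambda^2+2,\ (\lambda^2+1)^{2rs}}.
  \]
  Let $A$ be the adjacency matrix of $G$. By Lemma~\ref{lem:two}\ref{two:b}, all degrees are at most $\lambda^2$. Each ball of radius $2rs$ therefore has at most $L$ vertices, and so has spectral radius at most $\lambda$. A closed walk of length $4rs$ stays inside the ball of this radius around its starting point. Hence $\tr A^{4rs}\le n\lambda^{4rs}$.

  Let $X$ be a maximal set of vertices with pairwise distances greater than $2r$. The balls of radius $r$ around these vertices are disjoint, and each has at least $r$ vertices because $G$ is connected. So $\abs{X}\le n/r\le\eps n/2$. Let $A_0$ be obtained from $A$ by setting the rows and columns indexed by $X$ to zero. By maximality, every vertex is within distance $2r$ of $X$. It thus starts a closed walk of length $4r$ that meets $X$: go to $X$, return, and spend any remaining steps on a single edge. As $A_0^{4r}$ counts only walks avoiding $X$,
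  \begin{equation}\label{eq:net}
    A^{4r}\ge A_0^{4r}+I\qquad\text{entrywise}.
  \end{equation}
  Both sides are entrywise nonnegative, so we may raise them to the power $s$ and take traces. If $m_0$ is the multiplicity of $\lambda$ in $A_0$, this gives
  \[
    n\lambda^{4rs}\ge\tr A^{4rs}\ge\tr\bigl((A_0^{4r}+I)^s\bigr)\ge m_0(\lambda^{4r}+1)^s,
  \]
  so $m_0\le\eps n/2$. A $\lambda$-eigenvector of $A$ that vanishes on $X$ is also one of $A_0$. Therefore $\mult(\lambda,G)\le m_0+\abs{X}\le\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}]
  We verify~\eqref{eq:goal} for every finite $\kappa$ with $1<\kappa\le k(\lambda)$; note that $k(\lambda)\ge2$. Take $L$ from Lemma~\ref{lem:walks} with $\eps=1/\kappa$. Since $p\le2$, Lemma~\ref{lem:two}\ref{two:a} lets us replace the connected graph $G^\pm$ by its underlying graph $G$. If $\abs{G}>L$, then Lemma~\ref{lem:walks} applies. If $\abs{G}\le L$, then $\lambda_1(G)\le\lambda$. In this case either $\mult(\lambda,G)=0$, or $\lambda_1(G)=\lambda$, and then $\abs{G}\ge k(\lambda)\ge\kappa$ and $\mult(\lambda,G)=1$ by the Perron--Frobenius theorem. This proves~\eqref{eq:goal}.

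  If $k(\lambda)<\infty$, apply Corollary~\ref{cor:reduction} with $\kappa=k(\lambda)$, taking for $H^\pm$ a smallest ordinary graph with largest eigenvalue $\lambda$. This also shows that $k_p(\lambda)=k(\lambda)$ is achievable. If $k(\lambda)=\infty$, then~\eqref{eq:upper} holds for arbitrarily large $\kappa$. Hence $N_{\alpha,\beta}(d)\le d+o(d)$, while $N_{\alpha,\beta}(d)\ge d$ by Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
  Let $G^\pm$ be $(1,3)$-bounded, with $n$ vertices, adjacency matrix $A$ and $\chi(G^\pm)\le p$. Apply Lemma~\ref{lem:two}\ref{two:b} to the color class of a vertex, paired with each of the other $p-1$ classes in turn. This shows that all degrees are at most $p-1$, so there is an independent set of size at least $n/p$. It indexes an identity submatrix of $I-A$. Hence $\mult(1,G^\pm)\le n-n/p$, which is~\eqref{eq:goal} with $\kappa=p/(p-1)$. The all-negative $K_p$ has adjacency matrix $I-J_p$, whose largest eigenvalue is $1$ with multiplicity $p-1$. It gives equality, and Corollary~\ref{cor:reduction} applies.
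\end{proof}

\section{Conjugate eigenvalue argument}\label{sec:conjugate}

The characteristic polynomial of a signed graph has integer coefficients. Consequently
\begin{equation}\label{eq:conjugate}
  \mult(\lambda,G^\pm)=\mult(-\lambda,G^\pm)\qquad\text{for }\lambda\in\set{\sqrt2,\sqrt3}.
\end{equation}

For the examples, let $W$ be an $h\times h'$ matrix with entries in $\set{0,\pm1}$ and $WW^\T=\lambda^2I$. Let $H^\pm(W)$ be the bipartite signed graph on $a_1,\dots,a_h,b_1,\dots,b_{h'}$ whose adjacency matrix has entry $W_{ij}$ at $a_ib_j$. Its nonzero eigenvalues are $\lambda$ and $-\lambda$, each with multiplicity $h$. We use
\[
  W_2=\begin{pmatrix*}[r]1&-1\\-1&-1\end{pmatrix*}
  \qquad\text{and}\qquad
  W_3=\begin{pmatrix*}[r]0&-1&-1&-1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix*},
\]
which satisfy $W_2W_2^\T=2I$ and $W_3W_3^\T=3I$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:d}]
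  By~\eqref{eq:conjugate}, every signed graph satisfies~\eqref{eq:goal} with $\kappa=2$. The graphs $H^\pm(W_2)$ and $H^\pm(W_3)$ give equality for $\lambda=\sqrt2$ and $\lambda=\sqrt3$ respectively. They have valid colorings with $\lambda^2+1$ classes, namely
  \[
    \set{a_1,b_1},\ \set{a_2},\ \set{b_2}
    \qquad\text{and}\qquad
    \set{a_1,b_1},\ \set{a_2,b_3},\ \set{a_3,b_4},\ \set{a_4,b_2}.
  \]
  Now apply Corollary~\ref{cor:reduction}.
\end{proof}

\section{Claw and third moment arguments}\label{sec:moment}

In this section $G^\pm$ is a connected $(\sqrt3,5)$-bounded signed graph with a valid $3$-coloring. It has $n$ vertices and adjacency matrix $A$, and $m=\mult(\sqrt3,G^\pm)$. A \emph{claw} is an induced $K_{1,3}$, with any signs.

\begin{lemma}\label{lem:claw}
  The graph $G^\pm$ has the following properties.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{claw:a} Every triangle uses all three colors, and so has three negative edges.
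    \item\label{claw:b} The center of a claw has degree $3$, and every other vertex is adjacent to none or exactly two of its leaves.
    \item\label{claw:c} All degrees are at most $4$.
    \item\label{claw:d} If there is a claw, then $n\le8$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{claw:a} A triangle with at most two colors has eigenvalue $2>\sqrt3$, by Lemma~\ref{lem:two}\ref{two:a}.

  \ref{claw:b} Let $a$ be the center, let $b_1,b_2,b_3$ be the leaves, and let $w$ be any fifth vertex. On these five vertices $\sqrt3I-A$ is positive semidefinite. Its quadratic form vanishes at the vector $x$ given by $x_a=\sqrt3$, $x_{b_i}=A_{ab_i}$ and $x_w=0$, so $x$ lies in its kernel. Row $w$ now reads
  \[
    \sqrt3A_{wa}+\sum_{i=1}^3A_{wb_i}A_{ab_i}=0.
  \]
  As $\sqrt3$ is irrational, $A_{wa}=0$, and the sum has an even number of nonzero terms.

  \ref{claw:c} If a vertex has five neighbors, then three of them lie in the union of its own color class and one other class. By \ref{claw:a} these three are the leaves of a claw centered at that vertex, contradicting \ref{claw:b}.

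  \ref{claw:d} Let $D_i$ be the set of vertices at distance $i$ from the center $a$ of a claw. By \ref{claw:b}, $\abs{D_1}=3$ and each vertex of $D_2$ has exactly two neighbors in $D_1$. By \ref{claw:c}, $2\abs{D_2}\le9$. So $n\le1+3+4$ if $D_3$ is empty.

  Otherwise, take an edge $wz$ with $w\in D_2$ and $z\in D_3$, and let $b,b'$ be the neighbors of $w$ in $D_1$. Then $w$ is the center of a claw with leaves $b,b',z$. By \ref{claw:b}, $w$ has no further neighbors and $z$ has no neighbor in $D_4$. Any other $w'\in D_2$ is adjacent to at least one of $b,b'$. It is not adjacent to both, or else $b$ would be the center of a claw whose three leaves $a,w,w'$ are all adjacent to $b'$. Hence $w'$ is adjacent to $z$, by \ref{claw:b}.

  Every vertex of $D_2$ can therefore play the role of $w$. It follows that $D_3=\set{z}$, that $D_4$ is empty, and that distinct vertices of $D_2$ have distinct pairs of neighbors in $D_1$. Thus $n\le1+3+3+1$.
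\end{proof}

\begin{proposition}\label{prop:sqrt3}
  We have $m\le3n/7$.
\end{proposition}

\begin{proof}
  Suppose first that there is no claw. If a vertex $v$ has degree $d_v$, then its neighborhood has at most two components, so $v$ lies in $t_v\ge d_v-2$ triangles. Let
  \[
    f(x)=(x-1)^2(x+4)=x^3+2x^2-7x+4.
  \]
  By Lemma~\ref{lem:claw}\ref{claw:a}, $f(A)_{vv}=-2t_v+2d_v+4\le8$. By Lemma~\ref{lem:claw}\ref{claw:c}, all eigenvalues are at least $-4$, so $f$ is nonnegative on the spectrum. Using~\eqref{eq:conjugate}, we get
  \[
    20m=m\bigl(f(\sqrt3)+f(-\sqrt3)\bigr)\le\tr f(A)\le8n,
  \]
  and hence $m\le2n/5<3n/7$.

  Now suppose that there is a claw, so that $n\le8$. If $n>2m$, then $m\le3$ and $m/n\le m/(2m+1)\le3/7$. Otherwise~\eqref{eq:conjugate} forces $A^2=3I$, and in particular every vertex has degree $3$. For distinct vertices $u,v$ of the same color, the two edges of any path $uwv$ have equal signs, so $(A^2)_{uv}$ counts their common neighbors. There are therefore none. Hence every vertex has exactly one neighbor of each color, and every row of $A$ sums to $1-1-1=-1$. So $-1$ is an eigenvalue of $A$, contradicting $A^2=3I$.
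\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:c}]
  Proposition~\ref{prop:sqrt3} is~\eqref{eq:goal} with $\kappa=7/3$. Let $W$ consist of the first three rows of $W_3$. Then $H^\pm(W)$ has seven vertices and largest eigenvalue $\sqrt3$ with multiplicity $3$. The classes $\set{a_1,b_1}$, $\set{a_2,b_2,b_3}$ and $\set{a_3,b_4}$ form a valid coloring, so Corollary~\ref{cor:reduction} applies.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
  For $p\ge3$, achievability came from Corollary~\ref{cor:reduction} in the proofs of \ref{main:b}, \ref{main:c} and \ref{main:d}. For $p\le2$, it came from the proof of \ref{main:a} whenever $k(\lambda)<\infty$. This holds for $\lambda\in\set{1,\sqrt2,\sqrt3}$, because the star $K_{1,s}$ has largest eigenvalue $\sqrt s$.
\end{proof}

\end{document}
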